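\documentclass[twocolumn,10pt,notitlepage,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\rs}{\operatorname{rs}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\ztwo}{\mathbb{F}_2}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Single-Round Homomorphic Measurements with Near-Linear Ancillas}
\author{Claude}
\date{Autonomous unpublished manuscript}

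\begin{abstract}
Homomorphic measurement and code surgery are two ways of addressing the logical qubits of a quantum low-density-parity-check (LDPC) code.
On a general $[[n,k,d]]$ code, however, the known constructions need a spacetime volume of order $nd$ or more.
In this work, we reduce the volume to $n\polylog n$.
For any Calderbank-Shor-Steane (CSS) LDPC code and any $Z$-type logical operator, we construct an ancilla code with $n\polylog n$ qubits, one logical qubit and distance at least $d$, which is prepared by measuring its weight-three $X$-checks a single time.
The entire measurement has seven layers of CNOT gates and circuit-level fault distance at least $d$.
More generally, any commuting Pauli operators of total weight $s\geq n$, CSS or not, can be measured in constant depth with $s\polylog s$ ancilla qubits, such that $f$ undetected faults affect at most $f$ data qubits.
The volume is optimal up to the polylogarithmic factor, already for the toric code.
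Our results concern fault distance, and we do not provide a threshold or an efficient decoder.
\end{abstract}

\maketitle

\section{Introduction}

Quantum low-density-parity-check (LDPC) codes can lower the space overhead of fault-tolerant quantum computation to a constant~\cite{Gottesman}, and good codes with linear dimension and distance are known~\cite{PK,LZ}.
To compute with such a code, it suffices to supply magic states and measure logical Pauli operators~\cite{BSS}.
The cost of a logical measurement is therefore a basic parameter of an LDPC architecture.

Huang, Jochym-O'Connor and Yoder~\cite{HJY} introduced \textit{homomorphic measurements}, in which the data block is coupled by CNOT gates to an ancilla block of a different code.
They asked for an $[[m,1,d]]$ LDPC ancilla for any given logical operator of a Calderbank-Shor-Steane (CSS) code, and constructed one for surface codes.
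For an operator of weight $w$, their ancilla has $O(nw/d)$ qubits and takes $d$ rounds of syndrome measurement to prepare.

For general LDPC codes, most subsequent progress has come from code surgery~\cite{Cohen,WY,Ide}.
Surgery can now be done with few ancilla qubits in $d$ rounds~\cite{Parsimonious,CI}, or in a constant number of rounds with $\tO(nkd)$ ancilla qubits~\cite{BBC}, where $\tO$ hides polylogarithmic factors.
Low space and time overheads have been reached together for codes or measurements with special structure~\cite{Xu,CHWY,Chang,Maskara}.
To our knowledge, every distance-preserving method for general codes has spacetime volume $\Omega(nd)$, which is quadratic for good codes.

In this paper, we construct homomorphic gadgets of volume $\tO(n)$ for all CSS LDPC codes (Theorem~\ref{thm:main}).
The ancilla has distance at least $d$ and is prepared in one round.
The fault distance is at least $d$ under circuit-level faults, and the data code needs no single-shot, expansion or symmetry property.
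We then extend the construction to arbitrary commuting Pauli operators (Theorem~\ref{thm:general}), a direction left open in Ref.~\cite{HJY}.
The $X$-checks of our ancilla, which are the only checks measured, are sparse.
Its $Z$-checks enter only in classical processing and need not be sparse, so in this respect we obtain less than Ref.~\cite{HJY} asked for.

Our construction utilizes probabilistically checkable proofs of proximity (PCPPs), which Cowtan and Ide~\cite{CI} recently connected to surgery.
They use the soundness of a linear PCPP to protect against one type of error, and $d$ rounds of measurement to protect against the other.
We show that a single linear system of near-linear size can be sound \textit{and} have a sound dual (Theorem~\ref{thm:twosided}), which makes the repetition unnecessary.

The paper is organized as follows.
Section~\ref{sec:background} fixes the notation and the fault model.
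Section~\ref{sec:review} reviews existing methods and their limitations.
Section~\ref{sec:framework} describes gadgets by linear systems and states the main result.
Section~\ref{sec:construction} gives the construction and compares it with surgery.
Section~\ref{sec:conclusion} lists open problems.
The longer proofs are in the appendices.

\section{Notations and Background}\label{sec:background}

\subsection{Binary vector spaces}

We write $\ker M$, $\im M$ and $\rs M=(\ker M)^\perp$ for the kernel, image and row space of a matrix $M$.
The Hamming weight of $v$ is $|v|$, and $\dist(v,W)=\min_{w\in W}|v+w|$.
The Pauli operators with support $v$ are $X^v$ and $Z^v$.
For a subspace $W\subseteq\ztwo^n$, let $\ket{W}$ be the state stabilized by all $Z^w$ with $w\in W$ and all $X^\xi$ with $\xi\in W^\perp$.
It is the uniform superposition over $W$ in the Hadamard basis, and over $W^\perp$ in the computational basis.
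Logarithms are in base two.

\subsection{Homomorphic gadgets}

A homomorphic gadget~\cite{HJY} for a CSS code $(H_X,H_Z)$ of length $n$ consists of a CSS code $(H_X',H_Z')$ of length $m$ and a gate matrix $\Gamma:\ztwo^m\to\ztwo^n$ with
\begin{equation}\label{eq:gadget}
\Gamma(\rs H_Z')\subseteq\rs H_Z,\qquad \rs(H_X\Gamma)\subseteq\rs H_X'.
\end{equation}
The ancilla is prepared with all logical qubits in $\overline{\ket{0}}$.
Data qubit $i$ controls a CNOT on ancilla qubit $j$ whenever $\Gamma_{ij}=1$, and the ancilla is then read out in the $Z$ basis.
This measures $Z^w$ for all $w\in\Gamma(\ker H_X')$.
Exchanging $X$ and $Z$ gives $X$-type measurements.

\subsection{Circuit faults}

Our circuits consist of single-qubit preparations and measurements in Pauli bases, two-qubit Clifford gates, and idle steps.
A \textit{fault} is an arbitrary Pauli error on the qubits of one such location, which includes a flipped outcome.
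A run is \textit{accepted} if the fault-free circuit could have produced its outcomes on some input.
Acceptance is a set of parity conditions, known as detectors.
Pauli corrections are tracked in software, and we describe states as if they had been applied.

We will require that undetected faults do not spread.
Closely related conditions appear in Refs.~\cite{BFHS,RPK}.

\begin{dfn}[Faithful circuit]
A circuit \textbf{faithfully prepares} $\ket{\psi}$ if every accepted run with $f$ faults outputs $E\ket{\psi}$, for a Pauli operator $E$ of weight at most $f$.

A circuit \textbf{faithfully measures} a commuting group $\cG$ of Pauli operators if every accepted run with $f$ faults reports eigenvalues $\lambda$ and acts on the data as a multiple of $E'\Pi_\lambda E$.
Here $\Pi_\lambda$ projects onto the joint eigenspace, and $E,E'$ are Pauli operators supported on a common set of at most $f$ qubits.
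\end{dfn}

\begin{prop}\label{prop:distance}
Apply to a state of a distance-$d$ stabilizer code a sequence of faithful measurements, of groups that contain the stabilizer group.
Suppose there are $f<d$ faults in total, including errors on the data between measurements.
If all runs are accepted and all reported syndromes are trivial, then the logical outcomes and the final state are those of a fault-free execution, up to an error of weight at most $f$.
For a CSS code, it suffices that each group is of $Z$ type and contains the $Z$-stabilizers, or likewise for $X$.
\end{prop}
\begin{proof}
All data errors lie in one set of at most $f$ qubits.
By induction, the state reaching a projector is the ideal state times a Pauli operator $E$ on that set.
A trivial syndrome forces $E$ to commute with the stabilizers, and then $E$ acts trivially because $f<d$.
For a $Z$-type group, the same argument removes the $X$ part of $E$, while the $Z$ part commutes with the projector.
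\end{proof}

In other words, faithful measurements have fault distance at least $d$.
As usual, minimum-weight decoding of the detectors and syndromes then corrects any $\lfloor(d-1)/2\rfloor$ faults.

\section{Fault-tolerant logical measurement via ancilla codes and surgery}\label{sec:review}

\subsection{Homomorphic measurement}

The framework of Ref.~\cite{HJY} contains the methods of Shor~\cite{Shor} and Steane~\cite{Steane} as special cases.
Its surface code ancillas come from a covering space in which the unwanted logical loops are unfolded.
Later gadgets exploit a product structure~\cite{Xu} or are found by a search over chain maps~\cite{BB}.
The coupling to the data takes constant time, so the cost lies in finding and preparing the ancilla.

\subsection{Code surgery}

Surgery deforms the data code until the chosen operators become products of checks.
A single operator of weight $w$ needs $O(w\log w)$ extra qubits~\cite{Parsimonious}.
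Cowtan and Ide~\cite{CI} measure all logical operators inside a subcode of size $\mu$ with $\mu^{1+o(1)}$ extra qubits, and sketch an improvement to $\tO(\mu)$.
Their checks are sparse but their detectors need not be.
Both schemes run for $d$ rounds.
Fast surgery~\cite{BBC,CHWY} replaces the repetition by redundancy among the new checks.
For a general choice of operators, the known size is $\tO(nkd)$~\cite{BBC}.

\subsection{Limitations of the existing methods}

The factor $d$ enters these methods through a repetition code that protects measurement outcomes.
One can lay the repetition out in space, as in the constant-depth state preparation of Ref.~\cite{BL}, but this does not change the volume.
Other recent work equips a given code with single-shot error correction~\cite{Yuan}, or protects whole computations against adversarial errors in codes designed for that purpose~\cite{BGV}.
We are interested in addressing a given code as it is, and ask: \textit{can any logical operator be measured with fault distance $d$ in spacetime volume $\tO(n)$?}

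\section{Single-round homomorphic measurements}\label{sec:framework}

\subsection{Realizations: definition}

A gadget is essentially determined by its $X$-checks, together with the subset of ancilla qubits that touch the data.
This is a realization of a linear code in the sense of Forney~\cite{Forney}.

\begin{dfn}[Realization]
Let $M$ be a binary matrix whose columns (variables) are divided into $n$ \textbf{visible} ones and some \textbf{hidden} ones.
Write $\omega=(v,y)$ accordingly, and let $\Gamma\omega=v$.
We say that $M$ \textbf{realizes} the subspace $W=\Gamma(\ker M)$.
The \textbf{size} of $M$ is its total number of rows, columns and nonzero entries.
\end{dfn}

Note that $(\xi,0)\in\rs M$ if and only if $\xi\in W^\perp$.
We will also use the following fact.
If $\eta\cdot y=0$ for all $(0,y)\in\ker M$, then $\eta\cdot y$ is a linear function of $v$ on $\ker M$, and so
\begin{equation}\label{eq:extend}
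(\zeta,\eta)\in\rs M\quad\text{for some }\zeta.
\end{equation}

\begin{ex}\label{ex:sizes}
The equations $v+G^\tr y=0$ realize $\rs G$, and $H$ itself realizes $\ker H$.
The sum of two spaces with realizations of size $s_1$ and $s_2$ has one of size $O(s_1+s_2)$.
For an LDPC code, the span of $\rs H_Z$ and logical operators $z_1,\dots,z_t$ therefore has a realization of size $O(n+\sum_i|z_i|)$.
The span of $\rs H_Z$ and all $Z$-type logical operators supported in a given region has one of size $O(n)$.
\end{ex}

\subsection{Ancilla preparation}

Place a qubit in $\ket{0}$ on every variable, and measure each row of $M$ once as an $X$-check.
Up to a known Pauli operator, the result is $\ket{\ker M}$.
Reading out the hidden qubits in the $Z$ basis leaves $\ket{W}$ on the visible ones, which is the Steane ancilla for measuring $\{Z^w:w\in W\}$.

Two things can go wrong.
An undetected pattern of wrong check outcomes has the form $M(v,y)$, and leaves the error $Z^v$.
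An undetected pattern $\eta$ of readout errors satisfies $(\xi,\eta)\in\rs M$ for some $\xi$, and leaves the error $X^\xi$.
This leads to two conditions.

\begin{dfn}[Soundness and cosoundness]
Let $K\geq1$.
A realization $M$ of $W$ is \textbf{$K$-sound} if
\[
\dist(v,W)\leq K\,|M(v,y)|\quad\text{for all }(v,y).
\]
It is \textbf{$K$-cosound} if
\[
\dist(\xi,W^\perp)\leq K\,|\eta|\quad\text{for all }(\xi,\eta)\in\rs M.
\]
\end{dfn}

Soundness is the relative expansion used in Ref.~\cite{CI}.
Cosoundness says that the vector $\zeta$ in Eq.~(\ref{eq:extend}) can be chosen with $|\zeta|\leq K|\eta|$.

\begin{ex}
On the $[[2d^2,2,d]]$ toric code, let $W$ be spanned by $\rs H_Z$ and a representative $z$ of $\overline{Z}_1$.
The realization $v=H_Z^\tr y+y_0z$ is $1$-sound.
It is not $K$-cosound for any $K<d$, since one readout error on $y_0$ flips the logical outcome.
Alternatively, $W$ is the kernel of $H_X$ with a representative of $\overline{X}_2$ appended.
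This realization is trivially cosound.
It is not $K$-sound for any $K<d$, since one wrong outcome of the appended check leaves the error $\overline{Z}_2$.
\end{ex}

\subsection{Logical measurements}

We will see that both conditions can be met at once, with the following consequence.

\begin{thm}\label{thm:main}
Let $(H_X,H_Z)$ be an $[[n,k,d]]$ CSS code, and let $\rs H_Z\subseteq W\subseteq\ker H_X$.
Suppose $W$ has a realization of size $s$, and put $t=\dim(W/\rs H_Z)$.
One can construct in polynomial time an $[[m,t,d']]$ homomorphic gadget with $\Gamma(\ker H_X')=W$ such that:
\begin{itemize}
\item[(i)] $m=\tO(s)$, $d'\geq d$, and $\Gamma$ is transversal.
\item[(ii)] $H_X'$ has $\tO(s)$ rows, row weights at most $3$, and column weights at most $5$.
\item[(iii)] Initialize the ancilla in $\ket{0}^{\otimes m}$, measure each $X$-check once using one extra qubit, apply $\Gamma$, and read out the ancilla.
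This circuit can be scheduled in seven CNOT layers so that it faithfully measures $\{Z^w:w\in W\}$.
\end{itemize}
\end{thm}

By Example~\ref{ex:sizes}, any $Z$-type logical operator of a CSS LDPC code is measured by an $[[\tO(n),1,\geq d]]$ ancilla.
The same size suffices for all $Z$-type logical operators in a region at once.
In both cases the fault distance is at least $d$, by Proposition~\ref{prop:distance}.

\section{Homomorphic measurements of general codes}\label{sec:construction}

\subsection{Realizations from other realizations}

We begin with three elementary operations.
The first turns soundness into cosoundness.

\begin{lem}[Duality]\label{lem:dual}
Let $M=(A\;\;B)$ realize $W$, where $A$ contains the visible columns.
Then
\[
M^*=\begin{pmatrix}I&A^\tr\\0&B^\tr\end{pmatrix},
\]
with the first block of columns visible, realizes $W^\perp$.
If $M$ is $K$-sound, then $M^*$ is $K$-cosound.
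\end{lem}
\begin{proof}
A vector $\xi$ extends to an element of $\ker M^*$ exactly when $(\xi,0)\in\rs M$.
The elements of $\rs M^*$ are the vectors $(v,Av+By)$.
\end{proof}

\begin{lem}[Sparsification]\label{lem:sparse}
Let $M$ have size $s$, and row and column weights at most $\Delta$.
The same space has a realization of size $O(s)$ with row and column weights at most $3$.
If $M$ is $K$-sound or $K$-cosound, the new realization is $\Delta K$-sound or $\Delta K$-cosound, respectively.
\end{lem}
\begin{proof}
Replace each variable by a chain of copies, one per occurrence, with neighbors constrained to be equal.
The first copy plays the role of the old variable, and the others are hidden.
Replace each equation by a chain of hidden partial sums whose last member is constrained to vanish.

An old equation holds unless there is a violation in its own chain or in the chain of one of its variables.
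So $f$ new violations give at most $\Delta f$ old ones, which proves soundness.

On the kernel, each new variable is a sum of at most $\Delta$ old ones.
If $(\xi,\eta)$ is orthogonal to the new kernel, substitution therefore gives $(\xi+\xi',\eta')\in\rs M$ with $|\xi'|+|\eta'|\leq\Delta|\eta|$.
Hence $\dist(\xi,W^\perp)\leq|\xi'|+K|\eta'|\leq\Delta K|\eta|$.
\end{proof}

\begin{lem}[Composition]\label{lem:comp}
Let $M$ realize $W$, and let $M'$ realize $\ker M$.
Regard $M'$ as a realization of $W$ by also hiding the hidden variables of $M$.
If $M'$ is $K'$-sound for $\ker M$, it is $K'$-sound for $W$.
If $M$ is $K$-cosound and $M'$ is $K'$-cosound for $\ker M$, then $M'$ is $KK'$-cosound for $W$.
\end{lem}
\begin{proof}
The first claim holds because $\Gamma$ does not increase distances.
For the second, let $(\xi,\eta,\eta')\in\rs M'$.
There is $(\xi_1,\eta_1)$ of weight at most $K'|\eta'|$ with $(\xi+\xi_1,\eta+\eta_1)\in\rs M$.
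Thus $\dist(\xi,W^\perp)\leq|\xi_1|+K|\eta|+K|\eta_1|\leq KK'(|\eta|+|\eta'|)$.
\end{proof}

\subsection{Realizations from polynomials}

The main ingredient concerns kernels of sparse matrices.

\begin{prop}\label{prop:kernel}
Let $H$ be an $N\times N$ binary matrix with row and column weights at most $3$, where $N\geq2$ is a power of two.
Then $\ker H$ has a realization of size $\tO(N)$, with row and column weights $\polylog N$, that is $O(\log N)$-sound and $O(\log N)$-cosound.
\end{prop}

The proof occupies Appendices~\ref{app:rs} and~\ref{app:kernel}.
We encode the visible vector in low-degree polynomials, express $Hv=0$ by polynomial identities, and certify the degrees by the recursive test of Ben-Sasson and Sudan~\cite{BS}.
Soundness follows the standard analysis.
For cosoundness we leave extra freedom in the degrees at each level of the recursion.
Any $f$ hidden variables can then be set to zero whenever the tested polynomial is divisible by a certain polynomial of degree at most $f$.
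Such a polynomial has at most $f$ roots, so few visible variables are involved.

Cosoundness is a linear-algebraic form of probing security~\cite{ISW} and of zero knowledge for PCPs~\cite{GOS}.
The closest classical work is that of Park and Fan~\cite{PF}, who obtain zero-knowledge PCPs of quasilinear size by analyzing the leakage of the same test, also with a divisibility argument.
We need an exact statement about linear systems for every number of probes, which we prove directly.

Proposition~\ref{prop:kernel} does not yet cover the spaces of Example~\ref{ex:sizes}, whose hidden variables must themselves be protected.
We handle these by applying the proposition twice, once on each side of the duality.

\begin{thm}\label{thm:twosided}
Any space $W$ with a realization of size $s$ has a realization of size $\tO(s)$, with row and column weights at most $3$, that is $K$-sound and $K$-cosound for some $K=\polylog s$.
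\end{thm}
\begin{proof}
Below, ``sound'' and ``cosound'' refer to polylogarithmic constants.
Before applying Proposition~\ref{prop:kernel}, we pad the matrix with zero rows and hidden zero columns, which affects neither property.

Lemmas~\ref{lem:dual} and~\ref{lem:sparse} give a realization $M_1$ of $W^\perp$ with size $O(s)$ and weights at most $3$.
Let $M_2$ be the realization of $\ker M_1$ from Proposition~\ref{prop:kernel}.
By Lemma~\ref{lem:comp}, it is a sound realization of $W^\perp$.
Hence $M_2^*$ is a cosound realization of $W$, with polylogarithmic weights.
Sparsify it to obtain a cosound realization $M_3$ of $W$ with size $\tO(s)$.

Now let $M_4$ be the realization of $\ker M_3$ from Proposition~\ref{prop:kernel}.
By Lemma~\ref{lem:comp}, it is a sound and cosound realization of $W$.
A final sparsification completes the proof.
\end{proof}

\subsection{Constructions of homomorphic gadgets}\label{sec:gadget}

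It remains to remove the factor $K$.
Let $M_0$ be the realization from Theorem~\ref{thm:twosided}, and let $r=\lceil6K\rceil$.
Take $r^2$ copies of $M_0$, indexed by $1\leq a,b\leq r$, and call their visible vectors $v^{ab}$.
We link the copies in the pattern of Shor's code.
Introduce vectors $p^1,\dots,p^r\in\ztwo^n$, and impose for each coordinate $j$ the \textit{linking equations}
\begin{equation}\label{eq:link}
v^{ab}_j=v^{a,b+1}_j\quad(b<r),\qquad p^a_j=p^{a-1}_j+v^{a1}_j,
\end{equation}
where $p^0=0$.
Let $M$ be the resulting system, with only $p^r$ visible.
It realizes $W$, has size $\tO(s)$, and has the weights in Theorem~\ref{thm:main}(ii).

We call the variables $v^{ab}_j,p^a_j$ and the equations (\ref{eq:link}) for one value of $j$ the \textit{site} $j$.
The point of the construction is that errors in the copies are suppressed by a factor $r$, while errors in a site stay there.
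We prove the following in Appendix~\ref{app:ft}.

\begin{lem}\label{lem:amp}
Let $\Sigma$ be a set of sites.
\begin{itemize}
\item[(a)] Suppose $M\omega=e_1+e_2$, where $e_1$ is supported on equations of the copies and $e_2$ on sites in $\Sigma$.
Then $\Gamma\omega$ differs from an element of $W$ only in $\Sigma$ and in at most $|e_1|/6$ other positions.
\item[(b)] Suppose $\Gamma^\tr\xi+\eta_1+\eta_2\in\rs M$, where $\eta_1$ is supported on variables of the copies and $\eta_2$ on sites in $\Sigma$.
Then $\xi$ differs from an element of $W^\perp$ only in $\Sigma$ and in at most $|\eta_1|/6$ other positions.
\end{itemize}
In particular, $M$ is $1$-sound and $1$-cosound.
\end{lem}

We define the gadget by
\[
H_X'=M,\qquad \rs H_Z'=\{\omega\in\ker M:\Gamma\omega\in\rs H_Z\}.
\]
The first condition in Eq.~(\ref{eq:gadget}) holds by definition.
The second holds because $H_X\Gamma$ vanishes on $\ker M$.
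Since $\Gamma$ induces an isomorphism from $\ker M/\rs H_Z'$ to $W/\rs H_Z$, the ancilla has $t$ logical qubits.
Each of its nontrivial $Z$-type logical operators projects to one of the data code, and so has weight at least $d$.

For the $X$-distance, let $(\xi,\eta)\in\ker H_Z'\setminus\rs M$.
Every $(0,y)\in\ker M$ lies in $\rs H_Z'$.
By Eq.~(\ref{eq:extend}) and $1$-cosoundness, there is $(\zeta,\eta)\in\rs M$ with $|\zeta|\leq|\eta|$.
Then $(\xi+\zeta,0)\in\ker H_Z'\setminus\rs M$.
This means that $\xi+\zeta$ lies in $\ker H_Z$ but not in $W^\perp\supseteq\rs H_X$.
Therefore $|\xi|+|\eta|\geq|\xi+\zeta|\geq d$.

Every step of the construction is explicit and takes polynomial time.
This proves parts (i) and (ii) of Theorem~\ref{thm:main}.

\subsection{Fault tolerance}\label{sec:ft}

We measure an $X$-check by preparing a check qubit in $\ket{+}$, applying CNOT gates from it to the variables, and reading it out in the $X$ basis.
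A bipartite graph of maximum degree three can be edge-colored with three colors.
The checks of the copies thus fit into layers $1$--$3$, and the linking checks into layers $4$--$6$.
The hidden qubits never touch the data, so we count their readout as part of the preparation.

\begin{prop}\label{prop:prep}
For any space $W$, this six-layer circuit faithfully prepares $\ket{W}$.
\end{prop}

The proof is in Appendix~\ref{app:ft}.
The seventh layer is the transversal CNOT.
With an ideal ancilla, a readout $o\in\ztwo^n$ projects the data onto $Z^w=(-1)^{o\cdot w}$ for all $w\in W$.
Now consider an error on visible qubit $j$, or a fault on it or on data qubit $j$ during this step.
Propagated to the end of the circuit, it becomes a Pauli error on data qubit $j$ and possibly a flip of $o_j$.
Flipping $o_j$ is the same as conjugating the projector by $X_j$.
So $f$ faults affect at most $f$ data qubits, which completes the proof of Theorem~\ref{thm:main}.

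\subsection{Non-CSS measurements}

For general Pauli operators, the ancilla state carries phases.
In Appendix~\ref{app:noncss} we apply them transversally on an auxiliary self-dual code, and obtain the following.

\begin{thm}\label{thm:general}
Let $\cG$ be generated by commuting Hermitian Pauli operators on $n$ qubits, of total weight at most $s$, where $s\geq n$.
Then $\cG$ is faithfully measured by a non-adaptive circuit with $\tO(s)$ ancilla qubits and eight layers of two-qubit gates.
The circuit can be constructed in polynomial time.
\end{thm}

On any stabilizer LDPC code, the full syndrome and any logical Pauli operator can thus be measured together in constant depth, with $\tO(n)$ ancilla qubits and fault distance at least $d$.
For $t$ commuting logical operators of weight at most $w$, the cost is $\tO(n+tw)$.

\subsection{Comparison with surgery approaches}

\begin{table*}
\begin{ruledtabular}
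\begin{tabular}{llllll}
Method & LDPC codes covered & Ancilla qubits & Rounds & Volume & Volume, good codes\\
\hline
Covering spaces~\cite{HJY} & surface codes & $O(nw/d)$ & $O(d)$ & $O(nw)$ & not applicable\\
Parsimonious surgery~\cite{Parsimonious} & stabilizer & $O(w\log w)$ & $O(d)$ & $O(d(n+w\log w))$ & $\tO(n^2)$\\
PCPP surgery~\cite{CI} & CSS & $\mu^{1+o(1)}$ & $O(d)$ & $O(d(n+\mu^{1+o(1)}))$ & $n^{2+o(1)}$\\
Fast surgery~\cite{BBC} & CSS & $\tO(nkd)$ & $O(1)$ & $\tO(nkd)$ & $\tO(n^3)$\\
This work & stabilizer & $\tO(n)$ & $1$ & $\tO(n)$ & $\tO(n)$
\end{tabular}
\end{ruledtabular}
\caption{Cost of measuring one logical operator of weight $w$, or all logical operators of one type in a subcode of size $\mu$ (Ref.~\cite{CI}). For CSS codes, our bound covers both tasks. The volume includes the data block and the ancilla preparation.}\label{tab:compare}
\end{table*}

Table~\ref{tab:compare} collects the costs.
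Our volume is the smallest once $d$ exceeds a fixed power of $\log n$.
For the toric code it improves the $O(n^{3/2})$ of Ref.~\cite{HJY} to $\tO(n)$, and for good codes the saving is a factor $n/\polylog n$.
Our guarantee also holds at the circuit level.
On the other hand, surgery can use far fewer qubits when $w\ll n$.
For hyperbolic surface codes, where $d=O(\log n)$, we reduce the depth of Ref.~\cite{HJY} but not its volume.

The volume cannot be reduced below order $n$ in general, by an argument of Ref.~\cite{CHWY}.
Suppose a measurement circuit touches only a set $S$ of data qubits, and let $X^x$ be a logical operator that anticommutes with the measured one.
Applying $X$ on $x\cap S$ just before and just after the circuit is equivalent to conjugating the circuit by $X^x$.
This flips the outcome undetectably, so fault distance $d$ requires $2|x\cap S|\geq d$.
For $\overline{Z}_1$ on the toric code there are $d$ disjoint choices of $x$.
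Hence $|S|\geq d^2/2=n/4$, although the measured operator has weight only $d$.
For many operators at once, the bound $\tO(n+tw)$ is at most $\tO(nk)$.
For comparison, sparse surgery needs $\widetilde{\Omega}(k^2)$ ancilla qubits in the worst case~\cite{Baspin}.

\section{Conclusions and outlook}\label{sec:conclusion}

We have shown that any logical Pauli operator of any quantum LDPC code can be measured in constant depth and near-linear space, without loss of fault distance.
For $X$- and $Z$-type operators of CSS codes, the circuit is a homomorphic measurement whose ancilla is prepared in a single round.

Several questions remain open.
First, as in Ref.~\cite{CI}, our detectors are not sparse in general.
The usual counting argument for a threshold under stochastic noise therefore does not apply.
Finding an ancilla of size $\tO(n)$ with both types of checks sparse, which can still be prepared in one round, would settle the question of Ref.~\cite{HJY} in a strong form.
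Second, detecting faults only requires linear algebra, but we have not given a polynomial-time algorithm for correcting them.

Finally, the constants and the power of the logarithm are large, and the construction is not meant for present block lengths.
Soundness and cosoundness are properties of a single binary matrix, however, and may be useful targets in a search for small gadgets.

\appendix

\section{A two-sided Reed-Solomon test}\label{app:rs}

We use the bivariate testing theorem of Polishchuk and Spielman~\cite{PS} in the following special case (see also Ref.~\cite{BCIKS} on its key lemma).

\begin{thm}[\cite{PS}]\label{thm:ps}
Let $\cX,\cY$ be subsets of a finite field, both of size $L$.
Let $R_y$ $(y\in\cY)$ and $C_x$ $(x\in\cX)$ be polynomials of degree at most $L/8$.
Suppose $R_y(x)\neq C_x(y)$ at $e<L^2/16$ points of $\cX\times\cY$.
Then there is a polynomial $Q(x,y)$ of degree at most $L/8$ in each variable such that $Q(x,y)=R_y(x)=C_x(y)$ at all but at most $2e$ points.
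\end{thm}

The recursion below is that of Ref.~\cite{BS}, except that the degree along rows is allowed to be larger.
This gives property (iii), at the price of the factor two in the degree bound in (ii).

\begin{lem}\label{lem:rs}
Let $\F$ be a finite field of characteristic two, let $h\geq2$ be a power of two, and let $T\subseteq\F$ be an $\ztwo$-subspace of size $32h$.
There is a system $\cT(T)$ of homogeneous $\F$-linear equations, in a word $w:T\to\F$ and further variables, with the following properties.
\begin{itemize}
\item[(i)] There are $\tO(h)$ variables and equations.
Each equation involves $O(1)$ variables, and each variable occurs in $O(\log h)$ equations.
\item[(ii)] If an assignment violates $f$ equations, then $w$ differs in at most $f\log h$ places from a polynomial of degree less than $2h$.
\item[(iii)] For every set $\Phi$ of variables, there is a nonzero polynomial $g$ of degree at most $|\Phi|$ such that the following holds.
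For each multiple $P$ of $g$ with $\deg P<h$, some solution has $w=P|_T$ and vanishes on $\Phi$.
\end{itemize}
\end{lem}

\begin{proof}
We argue by induction on $h$.
Let $D$ be the depth of the recursion.
We prove (ii) with $2^Df$ places and with degree less than $\kappa_hh$, where
\[
\kappa_h=2-\min\{1,16/\sqrt{h}\}.
\]

\textit{Base case.}
For $h\leq256$, fix $h$ points of $T$.
At each other point, require $w$ to equal the polynomial of degree less than $h$ that interpolates $w$ at the fixed points.
This polynomial proves (ii) with $D=0$ and $\kappa_h=1$.
For (iii), let $g$ be the monic polynomial with root set $\Phi$.

\textit{Construction.}
For $h\geq512$, write $h=ab$ with $b\in\{a,2a\}$.
Then $a\geq16$ and $2b\leq h/8$.
Choose subspaces $U\subseteq\cX\subseteq T$ of sizes $a$ and $32b$.
The polynomial $q(x)=\prod_{u\in U}(x-u)$ is $\ztwo$-linear with kernel $U$, so $\cY=q(T)$ is a subspace of size $32b$.
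For each $y\in\cY$, choose a subspace $T_y\subseteq T$ of size $64b$ that contains both $\cX$ and the coset $\{x\in T:q(x)=y\}$ of $U$.

Introduce variables $\tilde w(x,y)$ for $y\in\cY$ and $x\in T_y$, and identify $w(x)$ with $\tilde w(x,q(x))$.
Impose a copy of $\cT(T_y)$ on each row $\tilde w(\cdot,y)$.
Impose a copy of $\cT(\cY)$ on each column $\tilde w(x,\cdot)$ with $x\in\cX$.
These subsystems have degree parameters $2b$ and $b$, respectively, and their further variables are disjoint.

\textit{Proof of (i).}
Since $\log(2b)-3\leq(\log h-3)/2$ and the recursion stops at $\log h\leq8$, we have $2^D\leq\log h$.
The degree parameters of the subsystems sum to $96b^2\leq192h$, so the total size is $O(192^Dh)=\tO(h)$.
A variable lies in at most two subsystems, so it occurs in $O(2^D)$ equations.

\textit{Proof of (ii).}
Put $\kappa'=\kappa_{2b}\geq\kappa_b$ and $f'=2^{D-1}f$.
By induction, the rows are close to polynomials $R_y$ of degree less than $2\kappa'b$, and the columns to polynomials $C_x$ of degree less than $\kappa'b$, with at most $f'$ disagreements in total.
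Hence $R_y(x)\neq C_x(y)$ at $e\leq f'$ points of $\cX\times\cY$.
If $e\geq64b^2$, then $f'\geq|T|$ and the zero polynomial suffices.
Otherwise, Theorem~\ref{thm:ps} with $L=32b$ gives a polynomial $Q$ of degree at most $4b$ in each variable.

Call a row bad if $Q(\cdot,y)\neq R_y$.
A bad row disagrees with $Q$ on at least $28b$ points of $\cX$, so there are at most $e/(14b)<5b$ bad rows.
The same holds for columns.
For $i\geq2\kappa'b$, the coefficient of $x^i$ in $Q$ is a polynomial in $y$ of degree at most $4b$ that vanishes on all good rows, so it is zero.
Thus $\deg_xQ<2\kappa'b$, and similarly $\deg_yQ<\kappa'b$.

Let $P(x)=Q(x,q(x))$.
Each row contains $a$ of the points $(x,q(x))$, so $P$ differs from $w$ in at most $f'+ae/(14b)\leq2^Df$ places.
Its degree is less than
\[
2\kappa'b+\kappa'ab\leq(\kappa'+4/a)h.
\]
Finally, $\kappa'+4/a\leq\kappa_h$, because $a\geq\sqrt{h/2}$, $h\geq512$ and $2b\leq h/8$ give
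\[
\frac{16}{\sqrt h}+\frac4a\leq\frac{22}{\sqrt h}\leq\min\Big\{1,\frac{16}{\sqrt{2b}}\Big\}.
\]

\textit{Proof of (iii).}
Assign each variable in $\Phi$ to one subsystem that contains it.
By induction we obtain nonzero polynomials $g_y(x)$ for the rows and $g'_x(y)$ for the columns, of total degree at most $|\Phi|$.
Consider polynomials $\Lambda(x,y)$ in the span of the monomials $x^iy^j$ with $i<a$ and $i+aj\leq|\Phi|$.
This space has dimension $|\Phi|+1$.
The requirements
\[
g_y\mid\Lambda(\cdot,y)\ \ (y\in\cY),\qquad g'_x\mid\Lambda(x,\cdot)\ \ (x\in\cX)
\]
are at most $|\Phi|$ homogeneous linear conditions, so some $\Lambda\neq0$ satisfies them.
Set $g(x)=\Lambda(x,q(x))$.
The polynomials $x^iq(x)^j$ with $i<a$ have distinct degrees $i+aj$.
Therefore $g\neq0$, $\deg g\leq|\Phi|$, and $a\deg_y\Lambda\leq\deg g$.

Let $P=gP_1$ have degree less than $h$.
If $P=0$, take the zero solution.
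Otherwise, expand $P_1$ in base $q$ as $P_1(x)=\Lambda_1(x,q(x))$, with $\deg_x\Lambda_1<a$ and $a\deg_y\Lambda_1\leq\deg P_1$.
The product $Q=\Lambda\Lambda_1$ satisfies $Q(x,q(x))=P(x)$, $\deg_xQ<2b$ and $\deg_yQ<b$.
Its rows are multiples of the $g_y$, and its columns are multiples of the $g'_x$.
By induction, each subsystem has a solution that takes the values of $Q$ on its word and vanishes on its share of $\Phi$.
These solutions agree on the shared variables, and together they form the required solution.
\end{proof}

\section{Realizations of sparse kernels}\label{app:kernel}

Here we prove Proposition~\ref{prop:kernel}.
Let $\F$ be the field of size $64N$, and index the rows and columns of $H$ by an $\ztwo$-subspace $S\subset\F$ of size $N$.

\textit{Routing.}
We first rewrite $Hv=0$ using only translations of $S$, as is standard for short PCPs~\cite{PS,BS}.
Edge-coloring the Tanner graph gives $H=\sum_{c=1}^3D_c\Pi_c$, with $D_c$ diagonal and $\Pi_c$ permutation matrices.
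The Bene\v{s} network~\cite{Waksman} writes each $\Pi_c$ as a product of $2\log N-1$ layers, each of which swaps some of the pairs $\{x,x+\tau\}$ for a fixed $\tau\in S$.
One layer maps a vector $v$ to
\[
v'(x)=(1+\alpha(x))\,v(x)+\alpha(x)\,v(x+\tau),
\]
where $\alpha(x)\in\{0,1\}$ marks the swapped pairs.

Let $v_0=v$, and let $v_1,\dots,v_{L-1}$ be the outputs of all layers, where $L=6\log N-2$.
Each $v_j$ is a rearrangement of $v$.
The layers and the final condition $\sum_cD_c\Pi_cv=0$ form $L$ relations, indexed by $e$, of the shape
\begin{equation}\label{eq:relations}
\sum_{i=1}^3\alpha_{ei}(x)\,v_{j(e,i)}(x+\tau_{ei})=0\qquad(x\in S).
\end{equation}
Any $\F$-valued solution of these relations has $Hv_0=0$.
We extend each $\alpha_{ei}$ to a polynomial of degree less than $N$, and let $V(x)=\prod_{u\in S}(x-u)$.

\textit{The realization.}
The visible variables are the bits $v(x)$ for $x\in S$.
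For each $j$ and each $e$, take a hidden copy of $\cT(\F)$ with $h=2N$, and call its word $P_j$ or $R_e$, respectively.
Add the equations $P_0(x)=v(x)$ for $x\in S$, and
\begin{equation}\label{eq:identity}
\sum_{i=1}^3\alpha_{ei}(x)\,P_{j(e,i)}(x+\tau_{ei})=V(x)R_e(x)
\end{equation}
for all $e$ and all $x\in\F$.
Expand the variables and equations over $\F$ in an $\ztwo$-basis.
By Lemma~\ref{lem:rs}(i), the resulting binary matrix $M$ has size $\tO(N)$ and polylogarithmic weights.

\textit{Soundness.}
Suppose $f$ binary equations are violated, so that at most $f$ equations over $\F$ are.
Put $K_0=\log(2N)$.
If $K_0f\geq N$, then $\dist(v,\ker H)\leq K_0f$ trivially, so assume $K_0f<N$.

By Lemma~\ref{lem:rs}(ii), the words differ from polynomials $\hat P_j,\hat R_e$ of degree less than $4N$ in at most $K_0f$ places in total.
For each $e$, these polynomials violate Eq.~(\ref{eq:identity}) at no more than $f+3K_0f<4N$ of the $64N$ points.
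Both sides have degree less than $5N$, so they are equal as polynomials.
Restricting to $S$ gives Eq.~(\ref{eq:relations}), and hence $H\hat P_0|_S=0$.

The vector $\hat P_0|_S$ differs from $v$ in at most $f+K_0f$ places.
Apply to each of its entries an $\ztwo$-linear map $\F\to\ztwo$ that sends $1$ to $1$.
As $H$ is binary, the result is a binary vector in $\ker H$ within distance $2K_0f$ of $v$.

\textit{Cosoundness.}
We claim that for every set $\Phi$ of hidden $\F$-valued variables, there is $\Sigma\subseteq S$ with $|\Sigma|\leq6L|\Phi|$ such that every $v\in\ker H$ vanishing on $\Sigma$ extends to a solution vanishing on $\Phi$.

Lemma~\ref{lem:rs}(iii) gives polynomials $g_j$ and $g'_e$ for the copies with words $P_j$ and $R_e$, of total degree at most $|\Phi|$.
Define
\[
G(x)=\prod_jg_j(x)\prod_{e,i}g'_e(x+\tau_{ei})^2,
\]
so that $\deg G\leq6|\Phi|$.
If $\deg G>N$, take $\Sigma=S$ and the zero solution.
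Otherwise, let $\Sigma$ consist of the coordinates of $v$ that some rearrangement $v_j$ places at a root of $G$.
Then $|\Sigma|\leq L\deg G$.

Suppose $v\in\ker H$ vanishes on $\Sigma$.
Every $v_j$ vanishes at the roots of $G$ in $S$.
Interpolating $v_j/G$ on the rest of $S$ and multiplying by $G$ gives a multiple $P_j$ of $G$, with $\deg P_j<2N$ and $P_j|_S=v_j$.
By Eq.~(\ref{eq:relations}), the left side of Eq.~(\ref{eq:identity}) vanishes on $S$.
So it equals $VR_e$ for a polynomial $R_e$ of degree less than $2N$.

Since $\tau_{ei}+\tau_{ei}=0$, each term $P_{j(e,i)}(x+\tau_{ei})$ is divisible by $g'_e(x)^2$.
As $V$ is squarefree, it follows that $g'_e\mid R_e$.
We also have $g_j\mid P_j$.
Lemma~\ref{lem:rs}(iii) now completes every copy to a solution that vanishes on $\Phi$, which proves the claim.

The case $\Phi=\emptyset$, together with soundness for $f=0$, shows that $M$ realizes $\ker H$.
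Finally, let $(\xi,\eta)\in\rs M$, and let $\Phi$ be the set of variables that have a bit in the support of $\eta$.
By the claim, $\xi\cdot v=0$ for every $v\in\ker H$ that vanishes on $\Sigma$.
Thus $\xi$ agrees outside $\Sigma$ with an element of $(\ker H)^\perp$, and $M$ is $6L$-cosound.\hfill$\square$

\section{Fault tolerance of the ancilla preparation}\label{app:ft}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
(a) For each $a$, choose the copy $(a,b_a)$ with the fewest violated equations.
The chosen copies have at most $|e_1|/r$ violations in total.
By the soundness of $M_0$, the vector $\sum_av^{ab_a}$ is within distance $K|e_1|/r\leq|e_1|/6$ of $W$.
The linking equations hold outside $\Sigma$, so this vector agrees there with $p^r=\Gamma\omega$.

(b) Choose $a$ such that the copies $(a,1),\dots,(a,r)$ carry at most $|\eta_1|/r$ entries of $\eta_1$.
For $v\in W$, consider the solutions of $M$ in which these copies have visible part $v$ and all other copies vanish.
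Every variable of site $j$ then equals $0$ or $v_j$.
So $\eta_2$ evaluates to $\xi_2\cdot v$, for a fixed vector $\xi_2$ supported in $\Sigma$.

Let $(\xi^b,\eta^b)$ be the restriction of $\eta_1$ to copy $(a,b)$.
Taking $v=0$ with only this copy nonzero shows that $\eta^b\cdot y=0$ whenever $(0,y)\in\ker M_0$.
By Eq.~(\ref{eq:extend}) and the cosoundness of $M_0$, there is $(\zeta^b,\eta^b)\in\rs M_0$ with $|\zeta^b|\leq K|\eta^b|$.
So $\eta_1$ evaluates to $\xi_1\cdot v$, where $\xi_1=\sum_b(\xi^b+\zeta^b)$ has weight at most $K|\eta_1|/r$.
We conclude that $\xi+\xi_1+\xi_2\in W^\perp$.

For the last statement, let $\Sigma$ be the set of sites that contain a violated linking equation, or an entry of $\eta$ on some $p^a$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prep}]
Let $\sigma$ be the outcomes of the checks, and $\mu$ the readout of the hidden qubits.
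A run is accepted when $\sigma=M\omega_\sigma$ and $(\xi_\mu,\mu)\in\rs M$ for some $\omega_\sigma$ and $\xi_\mu$.
The correction is $X^{\xi_\mu}Z^{\Gamma\omega_\sigma}$.

A fault is a \textit{site fault} at $j$ if it acts on some $p^a_j$ or a linking check qubit of site $j$, or if it acts on some $v^{ab}_j$ after layer $3$.
All other faults are \textit{bulk faults}.
Let $\Sigma$ be the set of sites with a site fault, and let $f_1$ be the number of bulk faults.
Then $|\Sigma|+f_1\leq f$.
We treat the $X$ and $Z$ parts of the faults separately.

An $X$ error on a variable qubit stays there.
An $X$ error on a check qubit spreads only to the variables of that check.
Neither changes $\sigma$.
The $X$ parts therefore amount to an error $X^{\eta}$ just before the readout, with $\eta=\eta_1+\eta_2$ as in Lemma~\ref{lem:amp}(b) and $|\eta_1|\leq3f_1$.

In the Hadamard basis, the circuit adds variables into check qubits, and $Z$ errors are bit flips.
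The variables start in the uniform superposition of all values.
Let $\omega$ denote their values at the end of layer $3$.
Then $\sigma=M\omega+e$, and the final values are $\omega+\epsilon$, where $e$ and $\epsilon$ depend only on the faults.
A bulk fault changes $e$ only on the at most three equations of $M_0$ that contain one variable, or on a single equation.
A site fault changes $e$ only within its site.
Thus $e=e_1+e_2$ as in Lemma~\ref{lem:amp}(a), with $|e_1|\leq3f_1$.
Moreover, $\Gamma\epsilon$ is supported in $\Sigma$.

In an accepted run, both $\sigma$ and $\sigma+e$ lie in $\im M$, so $e=M\omega_e$ for some $\omega_e$.
The state before the readout is
\[
X^{\eta}Z^{\epsilon+\omega_\sigma+\omega_e}\ket{\ker M}.
\]
In the computational basis, $\ket{\ker M}$ is the uniform superposition over $\rs M$.
Write $\eta=(\eta_{\rm v},\eta_{\rm h})$ for the visible and hidden parts.
The readout $\mu$ therefore satisfies $(\xi',\mu+\eta_{\rm h})\in\rs M$ for some $\xi'$, and the corrected output is
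\[
X^{\xi}Z^{\Gamma\epsilon+\Gamma\omega_e}\ket{W},\qquad\xi=\eta_{\rm v}+\xi'+\xi_\mu,
\]
up to a phase.
Here $\Gamma^\tr\xi+\eta=(\xi'+\xi_\mu,\eta_{\rm h})\in\rs M$.

By Lemma~\ref{lem:amp}, we can multiply by stabilizers of $\ket{W}$ so that the $X$ error and the $Z$ error are each supported on $\Sigma$ and at most $f_1/2$ other qubits.
The total weight is at most $|\Sigma|+f_1\leq f$.
\end{proof}

\section{Measurement of general Pauli operators}\label{app:noncss}

Here we prove Theorem~\ref{thm:general}.
Write the generators as $P_l=i^{c_l}X^{a_l}Z^{b_l}$, with $c_l\in\{0,1,2,3\}$ and $1\leq l\leq t$.
After discarding redundant ones, we may assume that the vectors $(a_l,b_l)$ are linearly independent.
For $u\in\ztwo^t$, we have
\[
P(u):=P_1^{u_1}\cdots P_t^{u_t}=\varphi(u)X^{a(u)}Z^{b(u)},
\]
where $v(u)=(a(u),b(u))=\sum_lu_l(a_l,b_l)$ and
\[
\varphi(u)=i^{\sum_lc_lu_l}\,(-1)^{\sum_{l<l'}u_lu_{l'}\,b_l\cdot a_{l'}}.
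\]

\textit{Coupling.}
Suppose we have the $2n$-qubit state $\ket{\psi}\propto\sum_u\varphi(u)\ket{v(u)}$, written in the computational basis.
For each $j$, apply a controlled-$Z$ from the qubit holding $b(u)_j$ to data qubit $j$, followed by a controlled-$X$ from the qubit holding $a(u)_j$.
Then read out the ancilla in the $X$ basis.
The outcome $o$ applies to the data the operator
\[
\sum_u(-1)^{o\cdot v(u)}P(u)=\prod_l\big(I+(-1)^{o\cdot(a_l,b_l)}P_l\big),
\]
which is a multiple of the desired projector.

An error on the three qubits with index $j$ propagates to a Pauli error on data qubit $j$ and flips of the two outcomes with index $j$.
These flips conjugate the operator above by $Z_j$ or $X_j$.
As in Section~\ref{sec:ft}, it is therefore enough to prepare $\ket{\psi}$ faithfully.

\textit{The phase.}
The exponent of $-1$ in $\varphi(u)$ is a sum of at most $s$ products, one for each pair $(l',j)$ with $(a_{l'})_j=1$.
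This product is $u_{l'}$ times the running sum $\sum_{l<l'}u_l(b_l)_j$.
All running sums together take $O(s)$ additions.
For bits $\alpha$ and $\beta$,
\[
(-1)^{\alpha\beta}=i^{\alpha+\beta+3(\alpha\oplus\beta)}.
\]
Listing bits with the appropriate multiplicities, we obtain $\varphi(u)=i^{|\gamma(u)|}$ for a linear map $\gamma:\ztwo^t\to\ztwo^\ell$.
It has $\ell=O(s)$ and is computed by $O(s)$ additions.

\textit{An auxiliary code.}
Let $\F$ be the smallest field of characteristic two with $|\F|/2\geq\ell+2n$.
The Reed-Solomon code of polynomials of degree less than $|\F|/2$, evaluated on all of $\F$, is self-dual.
Expanding its symbols in a trace-orthonormal basis~\cite{SL} gives a binary self-dual code $\cC$ of distance greater than $\ell+2n$.

The code $\cC$ has a realization of size $\tO(s)$.
Indeed, a polynomial can be evaluated on $\F$ by taking successive remainders modulo the vanishing polynomials of the cosets of a chain of subspaces.
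These have $O(\log|\F|)$ terms, so the evaluation takes $O(|\F|\log^2|\F|)$ linear operations.

Write the codewords as $(\gamma,c)$, where $\gamma$ is the first $\ell$ bits.
Since the dual distance exceeds $\ell$, every $\gamma$ occurs.
By self-duality, the dual of $\cC_0=\{c:(0,c)\in\cC\}$ is $\cC$ with its first $\ell$ bits deleted.
So $\cC_0^\perp$ has distance greater than $2n$.
On a self-orthogonal binary code, half the weight is a linear function modulo two.
Hence there are fixed vectors $\nu,\nu'$ with
\[
i^{-|c|}=i^{|\gamma|}(-1)^{\nu\cdot\gamma+\nu'\cdot c}\qquad\text{for all }(\gamma,c)\in\cC.
\]

\textit{Preparation.}
The space
\[
\mathcal{R}=\{(v(u),c):(\gamma(u),c)\in\cC\}
\]
has a realization of size $\tO(s)$, and so does $\mathcal{R}^\perp$ by Lemma~\ref{lem:dual}.
By Proposition~\ref{prop:prep}, we can faithfully prepare $\ket{\mathcal{R}^\perp}$, which is the uniform superposition over $\mathcal{R}$ in the computational basis.
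Measure each qubit of $c$ in the $Y$ basis.
The outcome $\mu$ multiplies each term by $i^{-|c|}(-1)^{\mu\cdot c}$, and leaves
\[
\sum_u\varphi(u)(-1)^{\nu\cdot\gamma(u)}\ket{v(u)}\sum_{c:(\gamma(u),c)\in\cC}(-1)^{(\mu+\nu')\cdot c}.
\]
The inner sum vanishes unless $\mu+\nu'\in\cC_0^\perp$, which is therefore the acceptance condition.
In that case $(\mu',\mu+\nu')\in\cC$ for some $\mu'$, and the inner sum equals $|\cC_0|(-1)^{\mu'\cdot\gamma(u)}$.
The remaining sign is linear in $u$, and $u\mapsto v(u)$ is injective.
So the output is $\ket{\psi}$ up to a known $Z$-type Pauli operator.

Now consider an accepted run with $f$ faults.
Just before the $Y$ measurements, the faults amount to an error of weight at most $f$, which flips at most $f$ bits of $\mu$.
Distinct accepted values of $\mu$ differ in more than $2n$ bits.
If $f\leq2n$, no bit is flipped, and the output carries an error of weight at most $f$.
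If $f>2n$, the output is still $\ket{\psi}$ up to a Pauli error, whose weight is at most $2n<f$.
The preparation is thus faithful.
It has six layers of two-qubit gates, and the coupling adds two more.\hfill$\square$

\end{document}
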